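# Tidal Analysis of Black Holes in Quartic Gravity to All Orders in the Coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

Black hole ringdown limits the length scale $\ell$ of higher-curvature corrections to general relativity to about 35 km. Inspiral data have since halved this limit for two of the three parity-even operators, but not for the square of the Pontryagin density. We treat that operator without expanding in its coupling. For positive coupling we prove lower bounds on the gravitomagnetic Love number of a nonrotating black hole, one of which is insensitive to the physics near the horizon. Combined with a published measurement of the inspiral phase of GW230627_015337, they reduce the limit from 38.7 km to 14.5 km. For negative coupling, regularity of the field of a slowly rotating pulsar reduces it from 27.0 km to 7 km. For the other two operators we obtain only linear-order estimates, near 10 km.

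## Introduction

Gravitational waves (GWs) from merging black holes (BHs) probe gravity at curvature radii of tens of kilometres. If no new light fields are present, departures from general relativity (GR) are described by an effective field theory (EFT). Its leading parity-even corrections are one cubic and two quartic curvature invariants [1,2].

Building on Ref. [3], Maenaut et al. [4] constrained all three with the ringdown signals of GWTC-3. Their upper limits on the length scale for positive coupling are 34.3, 35.0 and 38.7 km. The underlying spectra have since been extended to rapid rotation [5].

A second line of work uses the inspiral [6,7]. Recently Zhu [8] obtained 17.1 km for the cubic operator and 18.3 km for the first quartic operator from GW230627_015337. These analyses omit the second quartic operator, the square of the Pontryagin density. To our knowledge its best limit is still that of Ref. [4].

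BHs in these theories have nonzero tidal Love numbers [9,10], and these give the leading correction to the inspiral [11,12]. However, they have been computed only to first order in the coupling. For the light BHs that give the best inspiral measurements, the dimensionless coupling is not small at the values of $\ell$ being tested.

In this Letter we remove that obstacle for the second quartic operator. We start from an observation of Motohashi and Suyama [13]: functions of the Pontryagin density of this type affect only axial perturbations, which still obey second-order equations. We use the classical method of complementary energy to bound the tidal response at every positive coupling. These bounds, and the resulting limits on $\ell$, are our new results. We perform no new analysis of strain data.

## Higher-derivative gravity

With $G=c=1$, the action of Ref. [4] is

$$
S=\frac1{16\pi}\int d^4x\sqrt{|g|}\left[R+\ell^4\lambda_{\rm ev}\mathcal R^3+\ell^6\left(\lambda_1\mathcal C^2+\lambda_2\tilde{\mathcal C}^2\right)\right].\tag{1}
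$$

Here $\mathcal R^3=R_{\mu\nu}{}^{\rho\sigma}R_{\rho\sigma}{}^{\delta\gamma}R_{\delta\gamma}{}^{\mu\nu}$, $\mathcal C=R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ and $\tilde{\mathcal C}=\frac12\epsilon^{\mu\nu}{}_{\alpha\beta}R^{\alpha\beta\rho\sigma}R_{\mu\nu\rho\sigma}$. As in that work, one operator is present at a time.

Until the Appendix we keep only $\lambda_2\equiv\lambda=\pm1$, the theory called "quartic 2", and treat it as a classical theory. The positive sign is the one favoured by causality [1,14]. For a body of mass $m$ we write $\alpha=\lambda\ell^6/m^6$, which need not be small.

The pseudoscalar $\tilde{\mathcal C}$ vanishes on every spherically symmetric metric, because each point is fixed by a reflection isometry. The first variation of $\tilde{\mathcal C}^2$ therefore vanishes too. Spherical stars and BHs are exactly those of GR, and their exterior is Schwarzschild, with $f=1-2m/r$. The action for linear perturbations is

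$$
S^{(2)}=S^{(2)}_{\rm GR}+\frac{\lambda\ell^6}{16\pi}\int d^4x\sqrt{|g|}\,(\delta\tilde{\mathcal C})^2 ,\tag{2}
$$

with no further corrections in $\ell$.

By spherical symmetry it suffices to consider axisymmetric perturbations. Polar ones are invariant under $\varphi\to-\varphi$, so they have $\delta\tilde{\mathcal C}=0$ and behave as in GR. In particular, the gravitoelectric Love numbers of a BH vanish.

## Axial perturbations

We now derive the axial equations in the form that we need. Let $Y(\theta)$ be a unit-normalised harmonic of degree $l$, and set $L=l(l+1)$ and $\psi=dY/d\cos\theta$. In Regge–Wheeler gauge,

$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\theta^2+r^2\sin^2\theta\,\big[d\varphi+\psi\,(A_t\,dt+A_r\,dr)\big]^2 .
$$

Kaluza–Klein reduction along $\partial_\varphi$ shows that the Ricci scalar changes by $-\frac14r^2\sin^2\theta\,\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}$, where $\mathcal F=d(\psi A_a dx^a)$. The required angular integrals are

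$$
\oint\sin^2\theta\,\psi^2\,d\Omega=L,\qquad \oint\sin^2\theta\,(\partial_\theta\psi)^2\,d\Omega=L(L-2).
$$

For the second term of Eq. (2), we use $\tilde{\mathcal C}=\pm16E_{ij}B^{ij}$, where $E$ and $B$ are the electric and magnetic Weyl tensors. On the background $E=\mathrm{diag}(-2,1,1)\,m/r^3$, so $\delta\tilde{\mathcal C}=\pm48(m/r^3)B_{\hat r\hat r}$.

The background spheres have no shear. The Ricci equation then identifies $B_{\hat r\hat r}$, up to sign, with the curl of their normal connection $\frac12r^2\sin^2\theta\,\psi F\,d\varphi$, where $F=\partial_rA_t-\partial_tA_r$. Hence

$$
B_{\hat r\hat r}=\pm\tfrac12LFY,\qquad \delta\tilde{\mathcal C}=\pm24L\,\frac{m}{r^3}\,FY .\tag{3}
$$

As a check, slowly rotating Kerr has $\psi A_t=-2J/r^3$, and Eq. (3) gives the known magnitude $288\,mJ\cos\theta/r^7$.

Adding the two contributions,

$$
S^{(2)}=\frac{L}{32\pi}\int dt\,dr\left[r^4(1+x)F^2+(L-2)\,r^2\left(\frac{A_t^2}{f}-fA_r^2\right)\right],\qquad
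x=1152\,L\,\frac{\lambda\ell^6m^2}{r^8}.\tag{4}
$$

The whole effect of the operator is the factor $1+x$, which acts as a permittivity. With $P=r^4(1+x)F$, the field equations are

$$
\partial_rP=(L-2)\frac{r^2}{f}A_t,\qquad \partial_tP=(L-2)\,r^2fA_r .\tag{5}
$$

For $l\ge2$, time dependence $e^{-i\omega t}$ and $\partial_*=f\partial_r$, they combine into

$$
-\partial_*\!\left(\frac{\partial_*P}{r^2}\right)+\frac{(L-2)f}{r^4(1+x)}P=\frac{\omega^2}{r^2}P .\tag{6}
$$

At $x=0$ this is the Regge–Wheeler equation for $P/r$.

For $\lambda>0$, Schwarzschild BHs have no growing axial modes at any $\ell$. Such a mode would decay at both ends of the tortoise axis. Multiplying Eq. (6) by $\bar P$ and integrating would then give $\omega^2>0$, contradicting $\mathrm{Im}\,\omega>0$. Reference [4] expected the growing modes of its linearised spectrum to disappear at higher order, and this confirms it at zero spin for positive $\lambda_2$.

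For $l=1$, Eq. (5) makes $P$ constant. The frame-dragging frequency $\varpi=-\psi A_t$ outside a body of angular momentum $J$ therefore satisfies

$$
\frac{d\varpi}{dr}=-\frac{6J}{r^4\left(1+2304\,\lambda\ell^6m^2/r^8\right)} .\tag{7}
$$

## Tidal response

Take $\lambda>0$ and $l=2$, so that

$$
x=(\rho/r)^8,\qquad \rho=\left(6912\,\ell^6m^2\right)^{1/8}.
$$

In a stationary tide, $A\equiv A_t$ obeys

$$
P=r^4(1+x)A',\qquad P'=4r^2A/f .\tag{8}
$$

The same equations describe a slowly oscillating tide in the near zone, with $A$ complex.

At $x=0$ the solution that is regular on the horizon is $A_0=r-2m$. The gravitomagnetic Love number $\sigma$, normalised so that the worldline Lagrangian is $\frac23\sigma B_{ij}B^{ij}$ [15,16], is read from

$$
A=A_0+\xi,\qquad \xi=-12\sigma/r^4+O(r^{-5}).\tag{9}
$$

The direct effect of $x$ on the growing solution begins at $r^{-7}$, so it does not mix with $\sigma$.

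We prove two statements. First, a nonrotating BH with $\rho\ge1.95\,m$ has

$$
\boxed{\,60\,\sigma\ \ge\ 0.425\,\rho^5-6.4\,m^5+2.47\,\rho^3(\rho-1.95\,m)^2\,}\tag{10}
$$

Second, suppose only that Eq. (8) holds outside some radius $r_0>2m$, and that $\mathrm{Re}(P\bar A)\ge0$ at $r_0$. Then

$$
\boxed{\,60\,\mathrm{Re}\,\sigma\ \ge\ 0.425\,\rho^5-\left(\tfrac73r_0-2m\right)r_0^4\,}\tag{11}
$$

To interpret this hypothesis, note that $(P\bar A)'=r^4(1+x)|A'|^2+4r^2|A|^2/f$ is the static energy density of Eq. (4). The hypothesis thus says that whatever lies inside $r_0$ stores non-negative energy. An absorbing horizon satisfies it at nonzero frequency, because an ingoing wave has $A=-i\omega P/(4r^2)$ there.

*An exact identity.* Let $W=r^4A-PA_0$. Equations (8) and (9) give $W'=-r^4xA'$ and $W(\infty)=-60\sigma$, so

$$
60\sigma=\int_{r_0}^\infty r^4xA'\,dr-W(r_0).\tag{12}
$$

Since $(P-r^4)'=4r^2\xi/f$, integration by parts also gives

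$$
0=\int_{r_0}^\infty\left[r^4\bar\xi'\,(\xi'+xA')+\frac{4r^2}{f}|\xi|^2\right]dr+\left[\bar\xi\,(P-r^4)\right]_{r_0}.\tag{13}
$$

Adding the two and using $A'=1+\xi'$,

$$
60\sigma=\int_{r_0}^\infty\left[r^4x|A'|^2+r^4|\xi'|^2+\frac{4r^2}{f}|\xi|^2\right]dr+\left[P\bar A-2r^4\,\mathrm{Re}\,\xi-r^4A_0\right]_{r_0}.\tag{14}
$$

*A family of lower bounds.* Put $u=\mathrm{Re}\,\xi$, and let $p(r)$ be a smooth bounded real function. Take the real part of Eq. (14) and discard the non-negative terms containing $\mathrm{Im}\,\xi$. Then add the identity $0=-2\int_{r_0}^\infty(pu)'dr-2p(r_0)u(r_0)$. Completing the squares in $u'$ and in $u$ gives

$$
r^4x(1+u')^2+r^4u'^2-2pu'\ge\frac{r^4x+2px-p^2/r^4}{1+x},\qquad
\frac{4r^2u^2}{f}-2p'u\ge-\frac{fp'^2}{4r^2}.
$$

Therefore

$$
60\,\mathrm{Re}\,\sigma\ge\int_{r_0}^\infty\left[\frac{r^4x+2px-p^2/r^4}{1+x}-\frac{fp'^2}{4r^2}\right]dr
+\left[\mathrm{Re}(P\bar A)-2(r^4+p)u-r^4A_0\right]_{r_0}.\tag{15}
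$$

We will need two Euler integrals,

$$
\int_0^\infty\frac{r^4x\,dr}{1+x}=c_0\rho^5,\qquad\int_0^\infty\frac{x\,dr}{1+x}=c_1\rho,
$$

with $c_0=\pi/[8\sin(5\pi/8)]=0.42505\ldots$ and $c_1=\pi/[8\sin(\pi/8)]=1.02617\ldots$

*Proof of Eq. (10).* Regularity at the horizon requires $A(2m)=0$. Otherwise Eq. (8) would make $A'$, and hence $\delta\tilde{\mathcal C}$, diverge logarithmically. All boundary terms in Eq. (15) then vanish as $r_0\to2m$.

Choose $p$ constant and define

$$
I_0=\int_{2m}^\infty\frac{r^4x\,dr}{1+x},\qquad I_1=\int_{2m}^\infty\frac{x\,dr}{1+x}.
$$

The right side of Eq. (15) becomes $I_0+2pI_1-p^2I_0/\rho^8$. Maximising over $p$ gives

$$
60\sigma\ge I_0+\rho^8I_1^2/I_0 .
$$

Because $0<x/(1+x)<1$, we have $c_0\rho^5-(2m)^5/5\le I_0\le c_0\rho^5$ and $I_1\ge c_1\rho-2m$. Equation (10) follows from $c_1^2/c_0>2.47$ and $2/c_1<1.95$.

*Proof of Eq. (11).* Choose $p=-r_0^8/r^4$, which removes the boundary term containing $u$. The four terms of the integral in Eq. (15) are bounded below, in order, by

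$$
c_0\rho^5-\tfrac15r_0^5,\qquad-\tfrac23r_0^5,\qquad-\tfrac1{11}r_0^5,\qquad-\tfrac4{11}r_0^5 .
$$

The remaining boundary terms are at least $-r_0^4(r_0-2m)$. Since $\frac15+\frac23+\frac5{11}<\frac43$, Eq. (11) follows.

*Weak and strong coupling.* For a static BH, Eq. (13) implies $\int r^4x\xi'\,dr\le0$. Equation (12) then gives

$$
\sigma\le\frac1{60}\int_{2m}^\infty r^4x\,dr=\frac{24}{5}\,\alpha\,m^5,\tag{16}
$$

with equality at first order in $\alpha$. The linear approximation thus always overestimates the response, and by itself it cannot exclude any value of $\ell$.

This limit also checks the sign and normalisation in Eq. (9). For the tide $A=A_0$, Eq. (3) gives $B_{ij}B^{ij}=135/(8\pi)$ at infinity. Equation (4) shifts the Lagrangian by $(3/16\pi)\int r^4x\,dr$, which equals $\frac23\sigma B_{ij}B^{ij}$ for the first-order value in Eq. (16).

In the opposite limit $m/\rho\to0$ we may set $f=1$, and Eq. (8) becomes hypergeometric. The solution with $A(0)=0$ is $P\propto{}_2F_1\big(-\frac12,\frac18;\frac58;-(r/\rho)^8\big)$. Matching its expansion at infinity to $P=r^4+48\sigma/r+\dots$ gives

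$$
\sigma=\frac{\Gamma(3/8)\,\Gamma(1/8)^2}{480\pi\,\Gamma(5/8)}\,\rho^5\simeq0.0622\,\rho^5 .
$$

Equation (10) gives $0.048\,\rho^5$ in this limit, so it captures 78% of the exact value.

## Template construction

Consider a circular binary of nonrotating BHs. Let $M=m_1+m_2$, $X_a=m_a/M$ and $v=(\pi Mf_{\rm GW})^{1/3}$. We write the correction to the Fourier phase as

$$
\delta\Psi=\frac{3}{128X_1X_2}\sum_n\delta\psi_n\,v^{n-5}.
$$

There is no term at fifth post-Newtonian order (5PN), because the gravitoelectric Love numbers vanish. The long-range interaction due to $\tilde{\mathcal C}^2$ scales as $\ell^6m_1^2m_2^2v^2/d^9$ at separation $d$, which is 9PN. The leading conservative effect is therefore the adiabatic gravitomagnetic tide, at 6PN. Its phase was computed in Ref. [16]:

$$
\delta\psi_{12}=-\frac{w_1\sigma_1+w_2\sigma_2}{M^5},\qquad w_a=\frac{20}{21}\left(\frac{1037}{X_a}-1038\right).\tag{17}
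$$

This formula depends on the bodies only through their masses and $\sigma_a$, so it does not require small $\alpha$.

One of the templates in Ref. [8] has exactly this frequency dependence. It consists of the single term $\delta\psi_{12}=(549360/294)\,\beta_1$, and the reported 90% limit is $|\beta_1|^{1/4}M<17.1$ km. Whatever the origin of the 6PN term, this is the measurement

$$
|\delta\psi_{12}|\,M^4<1.598\times10^8\ {\rm km}^4 .\tag{18}
$$

We can thus use it without projecting one waveform onto another.

## Results and discussion

GW230627_015337 has source-frame masses of about $8.4$ and $5.8\,M_\odot$, and an effective spin near zero [17]. We take $m_1=12.4$ km and $m_2=8.6$ km, which give $w_1=684$ and $w_2=1423$. Equations (17) and (18) then require

$$
w_1\sigma_1+w_2\sigma_2<3.36\times10^9\ {\rm km}^5 .\tag{19}
$$

At $\ell=14.5$ km we have $\rho_1=42.1$ km and $\rho_2=38.4$ km. Equation (10) gives

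$$
\sigma_1\ge1.89\times10^6\ {\rm km}^5,\qquad\sigma_2\ge1.67\times10^6\ {\rm km}^5 .
$$

The left side of Eq. (19) then exceeds $3.6\times10^9\ {\rm km}^5$. Since the bound (10) increases with $\ell$, we conclude that

$$
\ell<14.5\ {\rm km}\qquad(\lambda_2>0).\tag{20}
$$

The poorly measured mass ratio hardly matters. The same value of $\ell$ is excluded for $(m_1,m_2)=(10.5,10.5)$ km and for $(14.7,7.35)$ km.

Equation (11) shows how much of this depends on the horizon. With $r_0\to2m_a$ it gives $\ell<18.5$ km. This version allows the horizon to lag behind the tide by any amount.

With $r_0=3m_a$, Eq. (11) gives $\ell<20.5$ km. This version allows arbitrary physics inside each light ring, provided that it stores non-negative energy. Both remain well below the previous limit.

For $\lambda_2<0$ we use Eq. (7), whose denominator vanishes at $r=(2304\,\ell^6m^2)^{1/8}$. If this radius lies outside a body with $J\ne0$, Eq. (3) shows that the invariant $\tilde{\mathcal C}$ has a pole there at first order in the spin. A star of radius $R_\star$ therefore has a regular slowly rotating exterior only if

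$$
\ell^6<\frac{R_\star^8}{2304\,m^2}.
$$

PSR J0437−4715 has $m\simeq1.42\,M_\odot$ and $R_\star\simeq11.4$ km [18]. These measurements rest on the nonrotating exterior, which the operator leaves unchanged. Allowing $m\ge1.35\,M_\odot$ and $R_\star\le13.4$ km gives

$$
\ell<7\ {\rm km}\qquad(\lambda_2<0).\tag{21}
$$

This is a regularity requirement rather than a credible interval. It assumes that pulsars have a regular limit as their spin goes to zero.

Table I compares these results with earlier ones. In terms of the coefficient $\ell^6$ in the action, Eqs. (20) and (21) improve on Ref. [4] by factors of about 360 and 3300.

**Table I.** Upper limits on $\ell$ in km. Entries in parentheses are the linear-order estimates of the Appendix.

| Theory | Ringdown [4], 95% | Inspiral [8], 90% | This work |
|---|---|---|---|
| Quartic 2, $\lambda>0$ | 38.7 | none | **14.5** |
| Quartic 2, $\lambda<0$ | 27.0 | none | **7** |
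| Cubic, $\lambda>0$ / $\lambda<0$ | 34.3 / 32.2 | 17.1 | (10) |
| Quartic 1, $\lambda>0$ / $\lambda<0$ | 35.0 / 24.9 | 18.3 | (9) |

The inequalities (10) and (11) are exact in the coupling. Their translation into Eq. (20) has three limitations.

First, we have mapped a published 90% credible region rather than computed a new posterior. For a Gaussian posterior, moving to 95% would raise the limit by about 4%.

Second, we share the waveform approximations of Ref. [8]. Spin-dependent corrections are neglected, and the leading phase term is used up to a taper near merger. At the limit (20), the separation at $v^2=1/6$ is 126 km, while $\rho_1+\rho_2\simeq80$ km. Higher tidal terms therefore matter in the last orbits, and earlier for larger $\ell$. We also omit the additional horizon absorption, which speeds up the inspiral just as Eq. (17) does. The limit depends only weakly on such errors: halving the predicted coefficient leaves it below 17 km.

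Third, the limits refer to the action (1), and we do not bound the effect of further operators. At the limit (20), the response is generated near $r=\rho\gtrsim2.6\,\ell$, where $\ell^2m/r^3\simeq0.03$. Curvature is thus small in cutoff units there, although gradients are only moderately so.

## Conclusions

We have bounded the gravitomagnetic Love number of a BH at every positive value of the Pontryagin-squared coupling. This makes light BH binaries usable as probes of that operator, even where perturbation theory in the coupling fails.

Existing observations then narrow the allowed range of $\mathrm{sign}(\lambda_2)\,\ell$ from $[-27.0,+38.7]$ km to $[-7,+14.5]$ km. Together with Ref. [8], all three parity-even operators are now limited to $\ell\lesssim18$ km.

The all-orders argument does not extend to the other two operators, which deform the Schwarzschild background. For the operator treated here, the next steps are to include spin and to fit the frequency-dependent response of Eq. (6) directly to data.

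## Appendix: Estimates for the other two theories

The analysis of Ref. [8] omits BH Love numbers. We estimate their effect at linear order in the coupling, assuming a Gaussian posterior centred on GR.

Write the dimensionless gravitoelectric deformability as $\Lambda=\frac23k^+$, and set $\sigma=\frac14k^-m^5$. The quadrupolar Love numbers are [9,10]

$$
(k^+,k^-)=(28,-20)\,\frac{\lambda_{\rm ev}\ell^4}{m^4},\qquad
(|k^+|,|k^-|)=\left(\frac{1008}{25},\frac{432}{25}\right)\frac{\ell^6}{m^6},
$$

for the cubic and quartic 1 theories respectively. Gravitoelectric tides contribute [19]

$$
\delta\psi_{10}=-24\sum_aX_a^4(12-11X_a)\Lambda_a,
$$

$$
\delta\psi_{12}=-\frac5{28}\sum_aX_a^4\left(3179-919X_a-2286X_a^2+260X_a^3\right)\Lambda_a .
$$

We add Eq. (17) and, in the cubic case, the 6PN term of Ref. [8]. Both are taken with the sign that reduces the total. For the masses used above, the pair $(a,b)=(|\delta\psi_{10}|,|\delta\psi_{12}|)$ is

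$$
(5820,\ 7630)\,(\ell/M)^4\quad\text{(cubic)},\qquad(39000,\ 75800)\,(\ell/M)^6\quad\text{(quartic 1)}.
$$

Normalise the marginalised Fisher norm by $\|(0,1)\|=1$. Equation (18) then reads $\|(a,b)\|<822$.

Reference [8] also reports a limit of 11.1 km for a second cubic template, proportional to $(1872,7164)$. This fixes $\|(1872,7164)\|=1869\,(17.1/11.1)^4\simeq10525$. For $b\le3.8\,a$, the triangle inequality gives $\|(a,b)\|\ge1.79\,a+b$.

We obtain $\ell\lesssim9.7$ km for the cubic theory and $\ell\lesssim8.9$ km for quartic 1. At these values the dimensionless coupling of the lighter BH is 1.6 and 1.2, so higher orders are not under control. These numbers are estimates, not established bounds.
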